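# A short proof of the central limit theorem for two-hop MIMO channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhuang, Zhang, Xu and Song proved a joint central limit theorem for the two log-determinants whose difference is the mutual information of a correlated two-hop Rayleigh channel. They obtained errors $O(1/N)$ for the mean, the covariance and the characteristic function. We give a short, self-contained proof. Both log-determinants are written as $\log\det(1+AX)$ with the same Gaussian matrix $X$, and one interpolation replaces $X$ by a deterministic matrix. The estimates then follow from Grönwall's inequality, and the covariance formula from a $4\times4$ Riccati equation. One extra step improves the covariance error to $O(1/N^2)$.

## 1. The theorem

### 1.1 Setting

Scalars stand for multiples of the identity, and $\|\cdot\|$ is the operator norm. For square matrices of **every** size we write
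$$\operatorname{tr}=L^{-1}\operatorname{Tr}.$$

Let $X_1\in\mathbb C^{N\times L}$ and $X_2\in\mathbb C^{L\times M}$ be independent, with i.i.d. centred circular Gaussian entries of variances $1/L$ and $1/M$ respectively. Let $H_i=R_i^{1/2}X_iT_i^{1/2}$, where $R_i,T_i\succeq0$ are deterministic. Fix $z>0$ and $s_1,s_2\ge0$, and put
$$I_1=\log\det\big(1+z^{-1}H_1(s_1+H_2H_2^*)H_1^*\big),\qquad I_2=\log\det\big(1+z^{-1}s_2H_1H_1^*\big).$$
When $s_1=s_2$, the mutual information of the channel is $I_1-I_2$.

We make Assumptions A.1–A.3 of [1]: for some constant $r$,
$$\frac1r\le\frac NL,\frac ML\le r,\qquad \|R_i\|,\|T_i\|\le r,\qquad \operatorname{tr}R_1,\ \operatorname{tr}T_1,\ \operatorname{tr}R_2T_1,\ \operatorname{tr}T_2\ge\frac1r. \tag{H}$$
Constants $c,C>0$ and implied constants depend only on $r,z,s_1,s_2$.

The first fixed-point system is
$$\delta=\operatorname{tr}R_1F_\delta,\quad \overline\omega=\operatorname{tr}T_1F_\omega,\quad \underline\omega=\operatorname{tr}R_2T_1F_\omega,\quad \gamma=\tfrac LM\operatorname{tr}T_2F_\gamma, \tag{1}$$
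where
$$F_\delta=\big(z+(s_1\overline\omega+\gamma\underline\omega)R_1\big)^{-1},\quad F_\omega=\big(1+\delta(s_1+\gamma R_2)T_1\big)^{-1},\quad F_\gamma=\big(1+\tfrac LM\delta\underline\omega T_2\big)^{-1}.$$
The second is
$$\tau=\operatorname{tr}R_1F_\tau,\quad \bar\tau=\operatorname{tr}T_1F_{\bar\tau},\qquad F_\tau=(z+s_2\bar\tau R_1)^{-1},\quad F_{\bar\tau}=(1+s_2\tau T_1)^{-1}. \tag{2}$$

The approximate means are
$$\begin{aligned}
\bar I_1&=-\log\det(zF_\delta)-\log\det F_\omega-\log\det F_\gamma-Ls_1\delta\overline\omega-2L\delta\underline\omega\gamma,\\
\bar I_2&=-\log\det(zF_\tau)-\log\det F_{\bar\tau}-Ls_2\tau\bar\tau .
\end{aligned}$$
The approximate covariance is $V=(-\log\Delta_{jk})_{j,k=1,2}$, where
$$\begin{aligned}
\Delta_{11}&=(1-\kappa_1\kappa_2)(1-\kappa_3\kappa_4)-\kappa_1\kappa_4\kappa_0^2,\\
\Delta_{12}=\Delta_{21}&=1-s_2\operatorname{tr}[R_1F_\tau R_1F_\delta]\operatorname{tr}[T_1F_{\bar\tau}T_1F_\omega(s_1+\gamma R_2)],\\
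\Delta_{22}&=1-s_2^2\operatorname{tr}[(R_1F_\tau)^2]\operatorname{tr}[(T_1F_{\bar\tau})^2],
\end{aligned}$$
and
$$\kappa_0=\operatorname{tr}[R_2T_1F_\omega^2],\quad \kappa_1=\operatorname{tr}[(R_1F_\delta)^2],\quad \kappa_2=\operatorname{tr}[((s_1+\gamma R_2)T_1F_\omega)^2],$$
$$\kappa_3=\delta^2\operatorname{tr}[(R_2T_1F_\omega)^2],\quad \kappa_4=\operatorname{tr}[(\tfrac LMT_2F_\gamma)^2].$$

In the notation of [1], $(s_1,s_2,z)=(\overline\sigma_1^2,\underline\sigma_1^2,\sigma_2^2)$. The numbers $\kappa_0,\dots,\kappa_4$ are $\underline\omega_{2,I}$, $\delta_2$, $\varsigma$, $\delta^2\underline\omega_2$, $\frac LM\gamma_2$, and $\Delta_{11},\Delta_{12},\Delta_{22}$ are $\Delta_{V_1},\Delta_C,\Delta_{V_2}$.

**Theorem.** *Assume* (H), *and write $I=(I_1,I_2)$ and $\bar I=(\bar I_1,\bar I_2)$.*

**(a)** *Each of* (1) *and* (2) *has exactly one nonnegative solution, and it is positive.*

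**(b)** *All $\Delta_{jk}$ are positive, $\|V\|\le C$ and $V_{11}\ge c$. If $s_2>0$, then $V\succeq c$.*

**(c)** $|\mathbb EI-\bar I|\le C/N$.

**(d)** $\|\operatorname{Cov}(I)-V\|\le C/N^2$.

**(e)** *Uniformly for $u$ in any bounded subset of $\mathbb R^2$,*
$$\mathbb E\,e^{iu\cdot(I-\bar I)}=e^{-u^{\mathsf T}Vu/2}+O(1/N).$$

*Consequently, if $s_2>0$, then $V^{-1/2}(I-\bar I)$ converges in law to a standard Gaussian vector as $N\to\infty$. If $s_2=0$, then $I_2=0$, and $V_{11}^{-1/2}(I_1-\bar I_1)$ converges to a standard Gaussian variable.*

Two points in the printed statement of [1] need care.

- Assumption A.1 is printed with "$0\le\liminf M/N$". The text after it says that the three dimensions have the same order, and the proofs there use this. We follow that text. Without it, Proposition 2 of [1] fails: identity correlations, $L=N$, $s_1=0$ and $M/N\to0$ give $V_{11}\to0$.
- When $s_2=0$, the matrix $V$ is singular, so only the scalar normalization makes sense.

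### 1.2 Previous work

Hachem, Khorunzhiy, Loubaton, Najim and Pastur [2] proved the one-hop theorem. Wagner, Rankov and Wittneben [3] treated the relay channel by the non-rigorous replica method. Hoydis, Couillet and Debbah [4] obtained first-order equivalents for multi-hop channels. Zhang and Song [5] proved the central limit theorem without relay noise.

The theorem above, with $C/N$ in (d), is due to Zhuang, Zhang, Xu and Song [1, Theorems 1–2, Propositions 1–2]. Theirs is the only proof I know. The recent papers [6, 7] concern one-hop channels. Fluctuation results for block Gaussian matrices and for polynomials in random matrices are given in [8, 9], but to my knowledge they do not give the statement above.

The proof in [1] has four main parts:

1. It solves (1) using Stieltjes transforms, normal families and spectral radius estimates.
2. It proves stability of (1) in two stages, to approximate the resolvent.
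3. It evaluates eleven families of trace functionals, and three auxiliary ones, by integration by parts.
4. It differentiates the characteristic function in $z$ and identifies the resulting long sum with $\partial_zV$.

### 1.3 What is new

The proof below needs none of these four parts. It uses one block elimination, one interpolation, and the four identities of Lemma 3. All entries of $V$ come from the single formula $-\log\det(1+KJ)$, with $4\times4$ matrices $K$ and $J$. Uniqueness of the fixed point and invertibility of $1+KJ$ are by-products. The only non-elementary inputs are Brouwer's theorem and two standard Gaussian inequalities, stated in Section 3. In particular, the one-hop theorem is not assumed.

The rate in (d) is also new. The simulations in [1] were read as showing that $1/N$ is tight for the covariance, and (d) shows that it is not. An $N^{-2}$ correction agrees with the replica expansion for one-hop channels in [10]. This improvement is confined to Section 5, and Sections 2–4 alone prove the theorem of [1].

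The general techniques are known. Linearization is standard in random matrix theory [11]. The interpolation is an instance of the method of characteristics, which goes back to Pastur [12]. See [13] for its use with Grönwall's inequality, and [14] for products of two resolvents. The completed square in (9) is the analogue of Guerra's sum rule [15]. The power-series inequality in Step 5 is taken from [1].

## 2. Linearization

We use block matrices with block sizes $N,L,L,M$, and write $P_1,\dots,P_4$ for the block projections. Let $\mathcal W$ be the real vector space of matrices
$$W=\begin{pmatrix}0&W_1\\-W_1^*&0\end{pmatrix}\oplus\begin{pmatrix}0&W_2\\-W_2^*&0\end{pmatrix},\qquad W_1\in\mathbb C^{N\times L},\ W_2\in\mathbb C^{L\times M}.$$
Let $X\in\mathcal W$ be given by $W_1=X_1$ and $W_2=\sqrt{M/L}\,X_2$. The entries of both blocks then have variance $1/L$.

Define
$$A_1=R\oplus\begin{pmatrix}B&-S\\S^*&0\end{pmatrix}\oplus T,\qquad R=\frac{R_1}z,\quad B=s_1T_1,\quad S=T_1^{1/2}R_2^{1/2},\quad T=\frac LMT_2 .$$
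Define $A_2$ in the same way, with $(s_1,R_2,T_2)$ replaced by $(s_2,0,0)$. This replacement turns $I_1$, (1) and $\bar I_1$ into $I_2$, (2) and $\bar I_2$, with $(\delta,\overline\omega,\underline\omega,\gamma)=(\tau,\bar\tau,0,0)$. So each algebraic computation is needed only once.

For $v\in\mathbb C^4$ and a block matrix $Q$, put
$$Jv=(v_2,v_1,v_4,v_3),\qquad D(v)=\sum_{\alpha=1}^4(Jv)_\alpha P_\alpha,$$
$$q(v)=\tfrac12v^{\mathsf T}Jv=v_1v_2+v_3v_4,\qquad \langle Q\rangle=(\operatorname{tr}P_\alpha Q)_{\alpha=1}^4 .$$

**Lemma 1.** *Let $A\in\{A_1,A_2\}$, $W\in\mathcal W$ and $v\in[0,\infty)^4$. Put*
$$U_1=v_1+W_1^*R(1+v_2R)^{-1}W_1,\qquad U_2=v_4+W_2T(1+v_3T)^{-1}W_2^* .$$
*Then the matrix $1+A(W+D(v))$ has determinant*
$$\det(1+v_2R)\,\det(1+v_3T)\,\det\big(1+(B+SU_2S^*)U_1\big)\ \ge\ 1. \tag{3}$$
*The norm of its inverse is at most a universal polynomial in $\|A\|$, $\|W\|$ and $|v|$.*

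*Proof.* The matrix is
$$\begin{pmatrix}1+v_2R&RW_1&0&0\\-BW_1^*&1+v_1B&-v_4S&-SW_2\\-S^*W_1^*&v_1S^*&1&0\\0&0&-TW_2^*&1+v_3T\end{pmatrix}.$$
Eliminating blocks 1 and 4 leaves the Schur complement
$$\begin{pmatrix}1+BU_1&-SU_2\\S^*U_1&1\end{pmatrix}.$$
Eliminating block 3 then leaves $1+QU_1$, where $Q=B+SU_2S^*$. Since $Q,U_1\succeq0$, we have $\det(1+QU_1)=\det(1+Q^{1/2}U_1Q^{1/2})\ge1$. This proves (3).

The first three pivots have inverses of norm at most $1$. The last has inverse
$$1-Q^{1/2}(1+Q^{1/2}U_1Q^{1/2})^{-1}Q^{1/2}U_1,$$
of norm at most $1+\|Q\|\|U_1\|$. By the block inversion formula, each block of the full inverse is a fixed polynomial in the original blocks and these four inverses. ∎

Taking $v=0$ and $W=X$ in (3), and using $\det(1+QQ')=\det(1+Q'Q)$, gives
$$I_j=\log\det(1+A_jX),\qquad j=1,2. \tag{4}$$

**Existence of solutions.** For $\delta,\gamma\ge0$ put
$$\Theta=B+\gamma SS^*=T_1^{1/2}(s_1+\gamma R_2)T_1^{1/2},\qquad \Omega=(1+\delta\Theta)^{-1}.$$
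Then $0\prec\Omega\preceq1$ and
$$T_1^{1/2}F_\omega=\Omega T_1^{1/2}. \tag{5}$$
The middle equations of (1) therefore read $\overline\omega=\operatorname{tr}T_1\Omega$ and $\underline\omega=\operatorname{tr}S^*\Omega S$.

So the right side of (1) maps $[0,\infty)^4$ continuously into a cube $[0,C]^4$. By Brouwer's theorem a nonnegative solution exists, and every nonnegative solution lies in this cube. On the cube we have $F_\delta,\Omega,F_\gamma\succeq c$, so (H) gives $\delta,\overline\omega,\underline\omega,\gamma\ge c$. In the same way, (2) has a nonnegative solution, and every such solution lies in $[c,C]^2$.

Fix any nonnegative solutions of (1) and (2). Uniqueness will be proved later. Define
$$m_1=(\delta,\ s_1\overline\omega+\gamma\underline\omega,\ \delta\underline\omega,\ \gamma),\qquad m_2=(\tau,\ s_2\bar\tau,\ 0,\ 0),$$
$$G_j^0=(1+A_jD(m_j))^{-1}A_j,\qquad K^{jk}=\big(\operatorname{tr}P_\alpha G^0_jP_\beta G^0_k\big)_{\alpha,\beta=1}^4 .$$

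**Lemma 2.** *The matrices $K^{jk}$ are real, and*
$$\langle G_j^0\rangle=m_j,\qquad \bar I_j=\log\det(1+A_jD(m_j))-Lq(m_j),\qquad \Delta_{jk}=\det(1+K^{jk}J).$$

*Proof.* We have
$$\begin{aligned}
G_1^0&=R_1F_\delta\oplus\begin{pmatrix}\Theta\Omega&-\Omega S\\S^*\Omega&\delta S^*\Omega S\end{pmatrix}\oplus\tfrac LMT_2F_\gamma,\\
G_2^0&=R_1F_\tau\oplus s_2T_1F_{\bar\tau}\oplus0\oplus0 .
\end{aligned}$$
To check the middle block, multiply it on the left by $\left(\begin{smallmatrix}1+\delta B&-\gamma S\\ \delta S^*&1\end{smallmatrix}\right)$ and use $\delta\Theta\Omega=1-\Omega$. The result is $\left(\begin{smallmatrix}B&-S\\S^*&0\end{smallmatrix}\right)$, as required.

The first identity now follows from (1), (2) and (5). The second is (3) with $W=0$ and $v=m_j$.

By (5), the diagonal of $K^{11}$ is $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)$. Its only other nonzero entries are $K^{11}_{23}=K^{11}_{32}=-\operatorname{tr}S^*\Omega^2S=-\kappa_0$. For $(j,k)\ne(1,1)$, only the entries $K^{jk}_{11}$ and $K^{jk}_{22}$ can be nonzero. Put $x_{jk}=K^{jk}_{11}K^{jk}_{22}$. Expanding the tridiagonal determinant $\det(J+tK^{jk})$ gives
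$$\det(1+tK^{jk}J)=\begin{cases}(1-t^2x_{11})(1-t^2\kappa_3\kappa_4)-t^4\kappa_1\kappa_4\kappa_0^2,&j=k=1,\\ 1-t^2x_{jk},&\text{otherwise.}\end{cases} \tag{6}$$
At $t=1$ this is $\Delta_{jk}$. For $j\neq k$ we use $\operatorname{tr}[\Theta\Omega T_1F_{\bar\tau}]=\operatorname{tr}[T_1F_{\bar\tau}T_1F_\omega(s_1+\gamma R_2)]$, which follows from (5) and $\Theta\Omega=\Omega\Theta$. ∎

## 3. The interpolation

Write $X=\sum_a\xi_aE_a$, where the $\xi_a$ are the real and imaginary parts of the entries of $X_1$ and $X_2$, scaled to be independent standard Gaussians. The matrices $E_a\in\mathcal W$ are orthogonal for the Hilbert–Schmidt inner product, and $\|E_a\|_{\mathrm{HS}}^2=1/L$. Each entry $x$ of the two Gaussian blocks has $\mathbb Ex^2=0$ and $\mathbb E|x|^2=1/L$. Hence, for deterministic $Q$ and $Q'$,
$$\begin{aligned}
\sum_aE_aQE_a&=\mathbb E[XQX]=-D(\langle Q\rangle),\\
\sum_a\operatorname{Tr}(QE_a)\operatorname{Tr}(Q'E_a)&=\mathbb E[\operatorname{Tr}(QX)\operatorname{Tr}(Q'X)]=-\sum_{\alpha,\beta}J_{\alpha\beta}\operatorname{tr}P_\alpha QP_\beta Q'.
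\end{aligned} \tag{7}$$

For functions of $(t,W)\in[0,1]\times\mathcal W$, let $\partial_a$ be the derivative in the direction $E_a$, and put
$$\mathcal L=\partial_t+\tfrac12\sum_a\partial_a^2,\qquad \Gamma(f,h)=\sum_a\partial_af\,\partial_ah .$$
Thus $\mathcal L(fh)=(\mathcal Lf)h+f\mathcal Lh+\Gamma(f,h)$.

We regard such functions as random variables by **evaluating them at $W=\sqrt t\,X$**. If $f$ is smooth and $f$ and its derivatives grow at most polynomially, Gaussian integration by parts gives the heat equation
$$\frac d{dt}\mathbb Ef=\mathbb E\,\mathcal Lf. \tag{8}$$
By Lemma 1, every function used below meets these conditions.

Define
$$Z_j=W+(1-t)D(m_j),\qquad G_j=(1+A_jZ_j)^{-1}A_j .$$
We follow three quantities, a vector, a scalar and a $4\times4$ matrix:
$$\begin{aligned}
\varepsilon_j&=\langle G_j\rangle-m_j,\\
\Phi_j&=\log\det(1+A_jZ_j)-(1-t)Lq(m_j)-\bar I_j,\\
Y^{jk}&=\big(\operatorname{tr}P_\alpha G_jP_\beta G_k\big)_{\alpha,\beta=1}^4 .
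\end{aligned}$$
At $t=0$, Lemma 2 gives $\varepsilon_j=0$, $\Phi_j=0$ and $Y^{jk}=K^{jk}$. At $t=1$, (4) gives $\Phi_j=I_j-\bar I_j$. By (3), $\Phi_j$ is real for all $t$.

**Lemma 3.** *The following identities hold:*
$$\mathcal L\Phi_j=L\,q(\varepsilon_j), \tag{9}$$
$$\mathcal L\varepsilon_j=-Y^{jj}J\varepsilon_j, \tag{10}$$
$$\mathcal LY^{jk}=-Y^{jk}JY^{jk}-\rho^{jk}, \tag{11}$$
$$\Gamma(\Phi_j,\Phi_k)=-\operatorname{Tr}(Y^{jk}J), \tag{12}$$
*where*
$$\rho^{jk}_{\alpha\beta}=\operatorname{tr}\big[P_\alpha G_jD(\varepsilon_j)G_jP_\beta G_k+P_\alpha G_jP_\beta G_kD(\varepsilon_k)G_k\big].$$

*Proof.* Drop the index $j$ and put $g=\langle G\rangle$. We use
$$dG=-G\,dZ\,G,\qquad d\log\det(1+AZ)=\operatorname{Tr}(G\,dZ).$$
In particular $\partial_a\Phi=\operatorname{Tr}(GE_a)$, so (12) is the second line of (7).

Next, by the first line of (7),
$$\partial_t\Phi=-Lg^{\mathsf T}Jm+Lq(m),\qquad \tfrac12\sum_a\partial_a^2\Phi=-\tfrac12\sum_a\operatorname{Tr}(GE_aGE_a)=Lq(g).$$
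The sum is $Lq(g-m)$, which proves (9).

Similarly,
$$\mathcal LG=GD(m)G+\sum_aGE_aGE_aG=-GD(\varepsilon)G.$$
Taking block traces gives (10).

Finally, apply the product rule to $Y^{jk}_{\alpha\beta}$. The terms containing $\mathcal LG_j$ and $\mathcal LG_k$ give $-\rho^{jk}_{\alpha\beta}$. The cross term is
$$\sum_a\operatorname{tr}\big[P_\alpha G_jE_a(G_jP_\beta G_k)E_aG_k\big]=-\operatorname{tr}\big[P_\alpha G_jD(\langle G_jP_\beta G_k\rangle)G_k\big]=-(Y^{jk}JY^{jk})_{\alpha\beta},$$
because $\langle G_jP_\beta G_k\rangle$ is column $\beta$ of $Y^{jk}$. This proves (11). ∎

Write $f=\mathcal O(b)$ if $\|f\|_{L^p}\le C_pb$ for every $p<\infty$, uniformly in $t\in[0,1]$. By Hölder's inequality, $\mathcal O(b)\mathcal O(b')=\mathcal O(bb')$. We use two standard facts.

- **Gaussian norm bound** [16, Theorem II.13]. An $n\times n'$ matrix of independent real standard Gaussians has norm greater than $\sqrt n+\sqrt{n'}+x$ with probability at most $e^{-x^2/2}$. Hence $\|X\|=\mathcal O(1)$.
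- **Gaussian Poincaré inequality in $L^p$** [17, Theorem 2.2]. For a standard Gaussian vector $\xi$, a smooth integrable $f$ and $1\le p<\infty$, we have $\|f(\xi)-\mathbb Ef(\xi)\|_{L^p}\le C_p\|\,|\nabla f(\xi)|\,\|_{L^p}$, with $C_p$ independent of the dimension.

A *word* is a product of a bounded number of factors from $G_1,G_2,P_1,\dots,P_4$. An *average* is a linear combination, with bounded deterministic coefficients, of $1$ and of the normalized traces $\operatorname{tr}w$ of words $w$. The entries of $\varepsilon_j$ and $Y^{jk}$ are averages.

**Lemma 4.** *We have $\Phi_j-\mathbb E\Phi_j=\mathcal O(1)$. For averages $f$ and $h$,*
$$f=\mathcal O(1),\qquad f-\mathbb Ef=\mathcal O(L^{-1}),\qquad \mathbb E[fh]=\mathbb Ef\,\mathbb Eh+O(L^{-2}).$$

*Proof.* Lemma 1 and the norm bound give $\|G_j\|=\mathcal O(1)$. So every word has norm $\mathcal O(1)$, and $f=\mathcal O(1)$.

Let $F$ be either $\Phi_j$ or $\operatorname{Tr}w$ for a word $w$. Then $\partial_aF=\operatorname{Tr}(QE_a)$, where $Q$ is a signed sum of boundedly many words and does not depend on $a$. By Bessel's inequality,
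$$|\nabla_\xi F|^2=t\sum_a|\operatorname{Tr}(QE_a)|^2\le L^{-1}\|Q\|_{\mathrm{HS}}^2\le C\|Q\|^2=\mathcal O(1).$$
The Poincaré inequality gives $F-\mathbb EF=\mathcal O(1)$. This proves both fluctuation bounds. The last claim follows by Cauchy–Schwarz. ∎

## 4. Proof of the theorem of [1]

All estimates below are uniform in $t\in[0,1]$. We will twice use *replication*: multiply $N,L,M$ by an integer $n$, and replace each $R_i,T_i$ by the direct sum of $n$ copies of itself. This leaves (H), the systems (1) and (2), the vectors $m_j$ and the matrices $K^{jk}$ unchanged.

### Step 1. The traces, and uniqueness

By (8), (10) and Lemma 4,
$$\frac d{dt}\mathbb E\varepsilon_j=-(\mathbb EY^{jj})J\,\mathbb E\varepsilon_j+O(L^{-2}).$$
The coefficient matrix is bounded, and $\varepsilon_j=0$ at $t=0$. Grönwall's inequality and Lemma 4 give
$$\mathbb E\varepsilon_j=O(L^{-2}),\qquad \varepsilon_j=\mathcal O(L^{-1}). \tag{13}$$

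At $t=1$ this says that $m_j$ is within $CL^{-2}$ of $\mathbb E\langle(1+A_jX)^{-1}A_j\rangle$, which does not depend on the chosen solution. By replication, the vectors $m_j$ of any two solutions differ by at most $2C(nL)^{-2}$ for every $n$. So they are equal.

The vector $m_1$ determines $\delta$ and $\gamma$, which determine $\overline\omega$ and $\underline\omega$. Likewise $m_2$ determines $\tau$, and hence $\bar\tau$. This proves (a).

### Step 2. The mean

By (9) and (13), $\mathcal L\Phi_j=\mathcal O(L^{-1})$. Since $\Phi_j=0$ at $t=0$, (8) and Lemma 4 give
$$\mathbb E\Phi_j=O(L^{-1}),\qquad \Phi_j=\mathcal O(1). \tag{14}$$
At $t=1$ this is (c).

### Step 3. The Riccati equation

Fix $j,k$, and write $K=K^{jk}$ and $y(t)=\mathbb EY^{jk}$. Both are bounded. Each entry of $\rho^{jk}$ is a sum of terms of the form (an average) × (an entry of $\varepsilon_j$ or $\varepsilon_k$). So (11), (13) and Lemma 4 give
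$$\dot y=-yJy+O(L^{-2}),\qquad y(0)=K.$$

Put $\Xi=(1+tKJ)y-K$. Then $\Xi(0)=0$ and
$$\dot\Xi=KJy-(\Xi+K)Jy+O(L^{-2})=-\Xi Jy+O(L^{-2}).$$
By Grönwall's inequality, $\Xi=O(L^{-2})$. The identity
$$(1+tKJ)(1-tyJ)=1-t\,\Xi J$$
now shows that $1+tKJ$ is invertible, with inverse of norm at most $C$, once $L$ exceeds a constant. Replication does not change $K$, so this holds for every $L$. Therefore
$$y=(1+tKJ)^{-1}K+O(L^{-2}).$$

The determinant $\det(1+tKJ)$ is real, never vanishes on $[0,1]$, and equals $1$ at $t=0$. It is thus positive, and we may define
$$V_{jk}(t)=-\log\det(1+tK^{jk}J).$$
Then $V(0)=0$, and $V(1)=V$ by Lemma 2. The derivative $\dot V_{jk}=-\operatorname{Tr}[(1+tKJ)^{-1}KJ]$ is bounded, so $\|V(t)\|\le C$. Comparing with (12) and using Lemma 4, we obtain
$$\mathbb E\,\Gamma(\Phi_j,\Phi_k)=\dot V_{jk}+O(L^{-2}),\qquad \Gamma(\Phi_j,\Phi_k)=\dot V_{jk}+\mathcal O(L^{-1}). \tag{15}$$

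### Step 4. The covariance and the characteristic function

By (8), the product rule and (15),
$$\frac d{dt}\mathbb E[\Phi_j\Phi_k]=\dot V_{jk}+\mathbb E[\Phi_j\mathcal L\Phi_k+\Phi_k\mathcal L\Phi_j]+O(L^{-2}). \tag{16}$$
By Step 2, the middle term is $O(L^{-1})$ and $\mathbb E\Phi_j\,\mathbb E\Phi_k=O(L^{-2})$. Integrating over $[0,1]$ gives $\operatorname{Cov}(I)=V+O(L^{-1})$, which is the rate in [1].

Now let $u$ be bounded and put $\psi=e^{i(u_1\Phi_1+u_2\Phi_2)}$, so that $|\psi|=1$. The chain rule, Step 2 and (15) give
$$\mathcal L\psi=\Big(i\sum_ju_j\mathcal L\Phi_j-\tfrac12\sum_{j,k}u_ju_k\Gamma(\Phi_j,\Phi_k)\Big)\psi=-\tfrac12(u^{\mathsf T}\dot Vu)\,\psi+\mathcal O(L^{-1}).$$
Hence $e^{u^{\mathsf T}V(t)u/2}\,\mathbb E\psi$ has derivative $O(L^{-1})$. It equals $1$ at $t=0$, and its value at $t=1$ gives (e).

### Step 5. Nondegeneracy and the limit law

Recall that $x_{jk}=K^{jk}_{11}K^{jk}_{22}$. The diagonal blocks of $G_1^0$ and $G_2^0$ are positive semidefinite. The Cauchy–Schwarz inequality for traces therefore gives
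$$0\le x_{12}\le\sqrt{x_{11}x_{22}},\qquad K^{jj}_{\alpha\alpha}\ge c\,(m_j)_\alpha^2 .$$
Thus $\kappa_3\kappa_4\ge c$, and $x_{22}\ge c$ if $s_2>0$. Also $x_{jj}<1$, since otherwise (6) would be nonpositive at $t=x_{jj}^{-1/2}\le1$, contrary to Step 3.

Put $\ell(x)=-\log(1-x)=\sum_{n\ge1}x^n/n$. By (6), $0<\Delta_{11}\le(1-x_{11})(1-\kappa_3\kappa_4)$. Hence
$$V_{11}\ge\ell(x_{11})+\kappa_3\kappa_4,\qquad V_{22}=\ell(x_{22})\ge x_{22}.$$
Cauchy–Schwarz applied to the power series gives
$$V_{12}^2=\ell(x_{12})^2\le\ell(x_{11})\ell(x_{22}).$$
So $V_{11}\ge c$ and $\det V\ge\kappa_3\kappa_4x_{22}$. Together with $\|V\|\le C$, this proves (b).

Suppose that $s_2>0$, and fix $w\in\mathbb R^2$. By (b), $u=V^{-1/2}w$ stays bounded. So (e) gives
$$\mathbb E\,e^{iw\cdot V^{-1/2}(I-\bar I)}=e^{-|w|^2/2}+O(1/N),$$
and Lévy's continuity theorem gives the joint central limit theorem. For the scalar statement take $u=(V_{11}^{-1/2}w_1,0)$. This completes the proof of the theorem of [1]. ∎

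## 5. The sharper covariance bound

It remains to prove (d) with the rate $N^{-2}$. By (16), it suffices to show that $\mathbb E[\Phi_k\mathcal L\Phi_j]=O(L^{-2})$. Write $\Phi=\Phi_k$, $\varepsilon=\varepsilon_j$ and $y=\mathbb EY^{jj}$, and consider the $4\times4$ matrix
$$h(t)=\mathbb E[\Phi\,\varepsilon\varepsilon^{\mathsf T}].$$
By (9), $\mathbb E[\Phi_k\mathcal L\Phi_j]=L(h_{12}+h_{34})$. So we need $h=O(L^{-3})$.

Let $\varepsilon_\alpha,\varepsilon_\beta$ be entries of $\varepsilon$. The product rule expands $\mathcal L(\Phi\,\varepsilon_\alpha\varepsilon_\beta)$ into three kinds of terms.

1. The term $(\mathcal L\Phi)\varepsilon_\alpha\varepsilon_\beta$ is $\mathcal O(L^{-3})$, by Steps 1 and 2.
2. Two terms contain an entry of $\mathcal L\varepsilon$. By (10), (13) and Lemma 4, $\mathcal L\varepsilon=-yJ\varepsilon+\mathcal O(L^{-2})$. Their expectations therefore sum to $-(yJh+hJy^{\mathsf T})_{\alpha\beta}+O(L^{-3})$.
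3. The remaining terms are $\Gamma(\Phi,\varepsilon_\alpha)\varepsilon_\beta$, $\Gamma(\Phi,\varepsilon_\beta)\varepsilon_\alpha$ and $\Gamma(\varepsilon_\alpha,\varepsilon_\beta)\Phi$. Since $\partial_a\varepsilon_\alpha=-L^{-1}\operatorname{Tr}(G_jP_\alpha G_jE_a)$, (7) shows that $L\,\Gamma(\Phi,\varepsilon_\alpha)$ and $L^2\,\Gamma(\varepsilon_\alpha,\varepsilon_\beta)$ are averages. For any average $f$, Lemma 4, (13) and (14) give $\mathbb E[f\varepsilon_\beta]=O(L^{-2})$ and $\mathbb E[f\Phi]=O(L^{-1})$. So each of these terms has expectation $O(L^{-3})$.

Thus
$$\dot h=-yJh-hJy^{\mathsf T}+O(L^{-3}),\qquad h(0)=0.$$
Grönwall's inequality gives $h=O(L^{-3})$, which proves (d). ∎
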